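\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\newcommand{\T}{\mathsf{T}}
\newcommand{\PPAD}{\ensuremath{\mathrm{PPAD}}}
\newcommand{\FIXP}{\ensuremath{\mathrm{FIXP}}}

\begin{document}

\title{A Simple Proof of the Complexity of Computing a Quasi-Proper Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Hansen and Lund proved that finding a symbolic quasi-proper
  equilibrium of an extensive form game of perfect recall is
  $\PPAD$-complete for two players and takes polynomial time in the
  zero-sum case, and that approximating a quasi-proper equilibrium is
  $\FIXP_a$-complete for three or more players. We give short proofs of
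  all three results. For two players, a strategy is a geometrically
  weighted sum of independent best replies, each with capped
  probabilities at one information set. For more players, the weight of
  an action is a product of pairwise comparisons. Neither construction
  needs extended formulations, sorting networks, or optimization gates.
\end{abstract}

\section{Introduction}

Refinements of Nash equilibrium ask that play remain sensible when
players make rare mistakes. Selten's perfect equilibrium~\cite{Selten}
allows any small mistakes, while Myerson's proper
equilibrium~\cite{Myerson} requires a costlier mistake to be far less
likely than a cheaper one. Van Damme's quasi-proper
equilibrium~\cite{vanDamme} imposes Myerson's requirement at each
information set of an extensive form game. There an action is valued on
the assumption that the player who takes it continues optimally.

Hansen and Lund~\cite{HL21} showed that this refinement is no harder to
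compute than a Nash equilibrium. The problem is $\PPAD$-complete for two
players, solvable in polynomial time for two-player zero-sum games, and
$\FIXP_a$-complete to approximate for three or more players. The purpose
of this paper is to prove these results more simply.

\subsection{Contributions}

We give two constructions. Each is verified directly from the definition
of an $\eps$-quasi-proper equilibrium.

For two-player games, we split a player into \emph{types} $(h,j)$. Such a
type must play towards the information set $h$, and may give no action of
$h$ probability above $1/j$. The types have geometrically decreasing
weights and optimize independently of each other. At $h$, type $(h,j)$
spreads itself over the $j$ best actions, so a better action is taken up
by an earlier type than a worse one. This gives quasi-properness
(Proposition~\ref{prop:types}). The constraints are those of the sequence
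form together with bounds on single variables, so the resulting Linear
Complementarity Problem (LCP) can be analyzed in a few lines.

For multi-player games, we keep one variable for each ordered pair of
actions at an information set, recording which of the two is better. An
action is penalized by a factor $\eps$ for every comparison it loses. The
fixed points of this explicit map give exact $\eps$-quasi-proper
equilibria (Proposition~\ref{prop:map}). In particular, computing one is
in $\FIXP$, which~\cite{HL21} shows only for a relaxed notion.

Besides linear programming and the hardness of Nash equilibrium, we use
two general results: a termination criterion for Lemke's algorithm, and
quantifier elimination over the reals. The original proof relies on these
as well.

\subsection{Relation to previous work}

For two players, Hansen and Lund~\cite{HL21} build
on~\cite{MS10,Sorensen} and place a permutahedron at each information
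set. These permutahedra are coupled through the realization weights, and
three lemmas are needed to move weight between them. The proof also uses
Rado's description of their facets, Goemans' extended
formulation~\cite{Goemans}, and the analysis in~\cite{Sorensen} of
Lemke's algorithm on that formulation. Since our types are not coupled,
all of these steps disappear. The price is an LCP whose dimension is
quadratic, rather than nearly linear, in the number of actions. For more
players, Hansen and Lund pass through $\delta$-almost $\eps$-quasi-proper
equilibria. This takes an iterated operator analyzed in~\cite{HL18}, two
limit arguments with two quantifier eliminations, and a projection
computed by a sorting network. We keep only one limit argument and one
quantifier elimination.

Later, Filos-Ratsikas, Hansen, H{\o}gh, and
Hollender~\cite{FHHH21,FHHH23} built gates that solve convex programs
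inside a fixed point circuit, and applied them to $\eps$-proper
equilibria in strategic form. Zhang et al.~\cite{Zhang} use these gates
to compute normal-form proper equilibria of extensive form games, a
stronger refinement than the one considered here. That route needs both
the gates and a reduction of properness over exponentially many pure
strategies to a condition on sequences (see also~\cite{Hou}). We need
neither.

Several of our ingredients are borrowed. Perturbing the right-hand side
of the sequence form by powers of a parameter is due to Miltersen and
S{\o}rensen~\cite{MS10}. The types were suggested by the permutahedral
perturbation of Kohlberg and Mertens~\cite{KM} and by the classical fact
that a permutahedron is a Minkowski sum of scaled hypersimplices
(see~\cite{Postnikov}). Recovering a symbolic solution from one small
value of the parameter is a known technique~\cite{FG17,FGS18}, recently
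used by Ganzfried~\cite{Ganzfried} for extensive-form proper equilibria.
The dynamic program for the values of actions is standard,
cf.~\cite{Etessami}. Our comparison variables are updated by the
Heaviside pseudogate of~\cite{FHHH21}. Finally, Lemma~\ref{lem:near} is
the effective form of Anderson's ``almost implies near''
principle~\cite{Anderson} used in~\cite{EHMS,Etessami,HL18,HL21}; we
include its proof. To our knowledge, the game of types and the product of
comparisons are new.

\section{Preliminaries}

\subsection{Extensive Form Games}

Let $\Gamma$ be a finite $n$-player extensive form game of perfect
recall, with leaves $Z$, rational payoffs $u_i(z)$, and rational chance
probabilities. Player~$i$ has information sets $H_i$. By adding a trivial
move we may assume $H_i\neq\emptyset$. The actions at an information set
$h$ form a set $C_h$ of size $m_h$. These sets are pairwise disjoint, and
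we put $m=\max_h m_h$. A behavior strategy profile $b$ gives a
probability distribution $(b(c))_{c\in C_h}$ for each $h$. It is
\emph{fully mixed} if all $b(c)$ are positive. The polytope of all
profiles is denoted by $B$.

For fully mixed $b$, $h\in H_i$, and $c\in C_h$, let $K_i^{h,c}(b)$ be
the largest expected payoff, conditional on $h$ being reached under $b$,
that Player~$i$ can obtain by playing $c$ and continuing in any way,
while the others follow $b$. As this definition requires, fully mixed
profiles are assumed to reach every information set with positive
probability.

\begin{definition}[van Damme~\cite{vanDamme}]
  A fully mixed profile $b$ is an \emph{$\eps$-quasi-proper equilibrium}
  if for all $i$, $h\in H_i$, and $c,c'\in C_h$,
  \[
    K_i^{h,c}(b)<K_i^{h,c'}(b)\quad\Longrightarrow\quad b(c)\leq\eps\, b(c') .
  \]
  A \emph{quasi-proper equilibrium} is a limit of $\eps_k$-quasi-proper
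  equilibria for some sequence $\eps_k\to0^+$.
\end{definition}

A \emph{symbolic} $\eps$-quasi-proper equilibrium is a profile of
rational functions of $\eps$ that is an $\eps$-quasi-proper equilibrium
for all sufficiently small $\eps>0$. Its limit is a quasi-proper
equilibrium and can be read off from the terms of lowest order.

We next recall the sequence form~\cite{KMvS}. Fix Player~$i$. For a node
$z$, let $\sigma_i(z)$ be the last action of Player~$i$ on the path to
$z$, or $\varnothing$ if there is none. By perfect recall, Player~$i$
takes the same actions on the way to every node of $h\in H_i$. We say
that these actions \emph{lead to} $h$, and write $\sigma(h)$ for the
common value of $\sigma_i$ on $h$. Below, $a$ ranges over $\varnothing$
and the actions of Player~$i$. The set $X_i$ of \emph{realization plans}
consists of the vectors $x=(x(a))_a$ with
\begin{equation}\label{eq:seq}
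  x\geq0,\qquad x(\varnothing)=1,\qquad
  \sum_{c\in C_h}x(c)=x(\sigma(h))\quad(h\in H_i) .
\end{equation}
A behavior strategy determines a plan by $x(c)=x(\sigma(h))\,b(c)$ for
$c\in C_h$, and the same equation recovers the behavior strategy from a
positive plan.

For $b\in B$, let $\pi_b(z)$ be the product of the probabilities of the
moves of chance and of the other players on the path to $z$. The payoff
of the plan $x$ against $b$ is $\sum_a g_b(a)x(a)$, where
$g_b(a)=\sum_{z\in Z:\,\sigma_i(z)=a}u_i(z)\pi_b(z)$. Define
\emph{values} from the leaves upwards by
\begin{equation}\label{eq:value}
  v_b(a)=g_b(a)+\sum_{h\in H_i:\,\sigma(h)=a}v_b(h),\qquad
  v_b(h)=\max_{c\in C_h}v_b(c) .
\end{equation}
The \emph{loss} of $c\in C_h$ is $\ell_b(c)=v_b(h)-v_b(c)\geq0$.

\begin{lemma}\label{lem:value}
  \textup{(i)} For fully mixed $b$ and $c,c'\in C_h$, we have
  $K_i^{h,c}(b)<K_i^{h,c'}(b)$ if and only if $v_b(c)<v_b(c')$.
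  \textup{(ii)} The payoff of $x\in X_i$ against $b$ is
  $v_b(\varnothing)-\sum_c\ell_b(c)x(c)$, summed over the actions of
  Player~$i$.
\end{lemma}
\begin{proof}
  (i) The probabilities of the actions leading to $h$ cancel when we
  condition on $h$. The conditional payoff of playing $c$ and then
  following $b'$ is therefore $V(c)/\sum_{z\in h}\pi_b(z)$, where
  \[
    V(a)=g_b(a)+\sum_{h'\in H_i:\,\sigma(h')=a}\ \sum_{d\in C_{h'}}b'(d)V(d) .
  \]
  By backward induction $V\leq v_b$, with equality if $b'$ uses only
  actions of loss zero. Thus
  $K_i^{h,c}(b)=v_b(c)/\sum_{z\in h}\pi_b(z)$.

  (ii) By~\eqref{eq:value} the payoff is
  $\sum_a v_b(a)x(a)-\sum_{h\in H_i}v_b(h)x(\sigma(h))$. Now substitute
  $x(\sigma(h))=\sum_{c\in C_h}x(c)$.
\end{proof}

\subsection{Complexity Classes}\label{sec:classes}

The class $\PPAD$~\cite{Papadimitriou} consists of the search problems
that reduce in polynomial time to finding a second endpoint in a
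succinctly given graph of directed paths and cycles. The class
$\FIXP$~\cite{EY} captures finding a fixed point of a map from a polytope
to itself, given by a $\{+,-,*,/,\max,\min\}$-circuit with rational
constants. The class $\FIXP_a$ captures finding a rational point within a
given $\ell_\infty$-distance of such a fixed point.

Hardness is inherited from Nash equilibrium. Write a strategic form game
as an extensive form game with one information set per player. Then
$K_i^{h,c}$ is the expected payoff of the pure strategy $c$. If $c$ is
worse than $c'$ against a quasi-proper equilibrium $b$, it is also worse
against all nearby profiles, so $b(c)=0$. Hence $b$ is a Nash
equilibrium. Finding a Nash equilibrium is $\PPAD$-hard for two
players~\cite{CDT}, and approximating one in $\ell_\infty$-distance is
$\FIXP_a$-hard for three or more~\cite{EY}. So only membership has to be
proved.

\subsection{General Tools}

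The LCP given by a square matrix $M$ and a vector $q$ asks for $w\geq0$
with $Mw+q\geq0$ and $w^\T(Mw+q)=0$. The hypotheses below rule out ray
termination of Lemke's algorithm~\cite{Lemke}; see~\cite[Section~4.4]{CPS}
or~\cite{KMvS}. Membership in $\PPAD$ then comes from Todd's orientation
of its paths~\cite{Todd}; see also~\cite{AV}.

\begin{fact}\label{fact:lemke}
  Let $M$ and $q$ be rational. Suppose that $w^\T Mw\geq0$ for all
  $w\geq0$, and that $q^\T w\geq0$ whenever $w\geq0$, $Mw\geq0$, and
  $w^\T Mw=0$. Then Lemke's algorithm, with lexicographic pivoting, finds
  a solution of the LCP. Solving such LCPs is in $\PPAD$.
\end{fact}

We also use the following case of quantifier
elimination~\cite[Theorem~14.16]{BPR}.

\begin{fact}\label{fact:qe}
  Let $\Phi(\eps)$ be a prenex formula over the reals with one free
  variable and a fixed number of quantifier blocks, whose atoms are sign
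  conditions on integer polynomials. Let $N\geq2$ bound the number of
  variables, the number of atoms, the degrees, and the bit lengths of the
  coefficients. Then $\Phi$ is equivalent to a Boolean combination of
  sign conditions on integer polynomials in $\eps$ whose coefficients
  have at most $2^{N^{O(1)}}$ bits.
\end{fact}

Both parts of the proof choose their small parameter by the same
elementary bound.

\begin{lemma}\label{lem:sign}
  An integer polynomial with coefficients of absolute value at most $L$
  has constant sign (positive, zero, or negative) on $(0,1/(L+2)]$.
\end{lemma}
\begin{proof}
  Let $\theta$ be in this interval. If the lowest nonzero term has degree
  $k$, its absolute value is at least $\theta^k$. The other terms total
  at most $L\theta^{k+1}/(1-\theta)<\theta^k$ in absolute value.
\end{proof}

\section{Two-Player Games}

In this section $n=2$. We define a game $\Gamma_\theta$ whose equilibria
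give $O(\theta)$-quasi-proper equilibria of $\Gamma$, and then solve it
for all small $\theta$ at once.

A \emph{type} of Player~$i$ is a pair $(h,j)$ with $h\in H_i$ and
$1\leq j\leq m_h$. List $H_i$ so that $h$ comes before $h'$ whenever an
action of $h$ leads to $h'$. Number the types $s=1,2,\dots$
lexicographically, first by $h$ and then by $j$. For the type $(h,j)$
with number $s$, let
\[
  Y_i^s=\{\,y\in X_i \mid y(\sigma(h))=1,\ \ y(c)\leq1/j\text{ for all }c\in C_h\,\} .
\]
This set is nonempty, since the player may take the actions leading to
$h$ and mix uniformly at $h$.

\begin{definition}[The game of types]
  Let $\theta>0$. In $\Gamma_\theta$, Player~$i$ chooses a plan
  $y_i^s\in Y_i^s$ for each type $s$. The payoffs are the bilinear
  sequence form payoffs of $\Gamma$, evaluated at the vectors
  $x_i=\sum_s\theta^sy_i^s$.
\end{definition}

The vector $x_i$ is a realization plan multiplied by the constant
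$\sum_s\theta^s$. It is positive, because type $(h,m_h)$ gives weight
$1/m_h$ to every action of $h$. So the choices of the players induce a
fully mixed profile $b$, given by $b(c)=x_i(c)/x_i(\sigma(h))$ for
$h\in H_i$ and $c\in C_h$.

\begin{proposition}\label{prop:types}
  For $0<\theta\leq1/2$, the profile $b$ induced by a Nash equilibrium of
  $\Gamma_\theta$ is a $2m\theta$-quasi-proper equilibrium of $\Gamma$.
\end{proposition}
\begin{proof}
  Fix a player and drop the subscripts $i$ and $b$. The plans $y^s$ are
  chosen independently, so by Lemma~\ref{lem:value}(ii) each $y^s$
  minimizes $\sum_c\ell(c)y(c)$ over $Y^s$. For the type $(h,j)$, the
  actions leading to $h$ contribute a constant to this sum. Moreover, any
  distribution on $C_h$ with probabilities at most $1/j$ extends to a
  plan in $Y^s$ that incurs no further loss: take the actions leading to
  $h$, and an action of loss zero at every remaining information set.
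  Therefore:
  \begin{enumerate}
  \item[(a)] $y^s(c)=0$ if $\ell(c)>0$, $c\notin C_h$, and $c$ does not
    lead to $h$;
  \item[(b)] on $C_h$, the plan $y^s$ minimizes the expected loss among
    the distributions with probabilities at most $1/j$.
  \end{enumerate}

  Now let $c,c'\in C_h$ with $K^{h,c}(b)<K^{h,c'}(b)$, so that
  $\ell(c)>\ell(c')\geq0$ by Lemma~\ref{lem:value}(i). Let
  $G=\{d\in C_h\mid\ell(d)<\ell(c)\}$ and $k=|G|$, and let $s_0$ be the
  number of the type $(h,k)$. For $j\leq k$ the actions of $G$ have total
  capacity $k/j\geq1$, so by~(b) the type $(h,j)$ uses only $G$ at $h$.
  In particular it avoids $c$, and for $j=k$ we get $y^{s_0}(c')=1/k$.
  All other types $s\leq s_0$ belong to information sets listed before
  $h$. The action $c$ leads to none of these, so by~(a) these types avoid
  $c$ too. Hence
  \[
    x(c)\leq\sum_{s>s_0}\theta^s\leq2\theta^{s_0+1}
    \qquad\text{and}\qquad x(c')\geq\theta^{s_0}/m ,
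  \]
  which gives $b(c)\leq2m\theta\,b(c')$.
\end{proof}

\begin{theorem}\label{thm:two}
  Computing a symbolic $\eps$-quasi-proper equilibrium of a two-player
  extensive form game of perfect recall is $\PPAD$-complete. One can be
  found by running Lemke's algorithm on an LCP of polynomial size.
\end{theorem}
\begin{proof}
  \emph{The LCP.} Use the variables $\xi_i=(\theta^sy_i^s)_s$. Writing
  each equation as two inequalities, the strategy set of Player~$i$ in
  $\Gamma_\theta$ becomes a nonempty bounded polytope
  $\{\xi_i\geq0\mid E_i\xi_i\geq e_i(\theta)\}$, where $E_i$ is an
  integer matrix and each entry of $e_i(\theta)$ is $0$ or $\pm\theta^s$.
  The payoff of Player~$i$ is $\xi_1^\T A_i\xi_2$. Here the entry of
  $A_i$ in row $(s_1,a_1)$ and column $(s_2,a_2)$ is the sum of the
  $u_i(z)$, weighted by their chance probabilities, over the leaves with
  $\sigma_1(z)=a_1$ and $\sigma_2(z)=a_2$. The matrices $E_i$ and $A_i$
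  have polynomial size and do not depend on $\theta$.

  Subtracting a constant from $u_1$ and multiplying both payoffs by a
  positive integer does not change the $\eps$-quasi-proper equilibria. We
  may thus assume that $A_1$ and $A_2$ are integral and that
  $A_1+A_2\leq0$ entrywise. By linear programming duality,
  $(\xi_1,\xi_2)$ is an equilibrium of $\Gamma_\theta$ if and only if it
  extends to a solution $w=(\xi_1,\xi_2,\lambda_1,\lambda_2)$ of the LCP
  with
  \[
    M=\begin{pmatrix}
      0&-A_1&-E_1^\T&0\\
      -A_2^\T&0&0&-E_2^\T\\
      E_1&0&0&0\\
      0&E_2&0&0
    \end{pmatrix},\qquad
    q(\theta)=\begin{pmatrix}0\\0\\-e_1(\theta)\\-e_2(\theta)\end{pmatrix} .
  \]
  Let $D$ be the order of $M$, and let $\alpha\geq1$ be the largest
  absolute value of its entries. Put $L=D!\,\alpha^D$ and
  $\theta_0=1/(L+2)$, a number of polynomial bit length.

  \emph{Solving it at $\theta_0$.} We check the hypotheses of
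  Fact~\ref{fact:lemke}. For $w\geq0$ we have
  $w^\T Mw=-\xi_1^\T(A_1+A_2)\xi_2\geq0$. Suppose also that $Mw\geq0$.
  Then $E_i\xi_i\geq0$, so $\xi_i$ is a recession direction of a bounded
  polytope, and $\xi_1=\xi_2=0$. Consequently $E_i^\T\lambda_i\leq0$. Any
  strategy $\bar\xi_i$ now gives
  $e_i(\theta_0)^\T\lambda_i\leq\bar\xi_i^\T E_i^\T\lambda_i\leq0$, so
  $q(\theta_0)^\T w\geq0$. Thus Lemke's algorithm finds a solution $w$ at
  $\theta_0$, and finding one is in $\PPAD$.

  \emph{Making it symbolic.} With $r=Mw+q(\theta_0)$, the equation
  $r-Mw=q(\theta_0)$ expresses $q(\theta_0)$ as a nonnegative combination
  of the columns of $(I\mid-M)$. By Carath\'eodory's procedure, shrink
  the support of $(r,w)$ in polynomial time until the columns used are
  linearly independent. This preserves $w^\T r=0$. Extend these columns
  to a nonsingular $D\times D$ submatrix $R$ of $(I\mid-M)$. Define
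  $(r(\theta),w(\theta))$ to be $R^{-1}q(\theta)$ on the columns of $R$
  and zero elsewhere. Then $r(\theta)=Mw(\theta)+q(\theta)$ for all
  $\theta$, and at $\theta_0$ we recover $(r,w)$.

  By Cramer's rule, each coordinate is an integer polynomial in $\theta$
  with coefficients bounded by $L$, divided by the constant $\det R$. By
  Lemma~\ref{lem:sign} its sign is constant on $(0,\theta_0]$. So
  nonnegativity and complementarity persist, and $w(\theta)$ solves the
  LCP on this whole interval. By Proposition~\ref{prop:types}, the
  induced profile at $\theta=\eps/(2m)$ is a symbolic $\eps$-quasi-proper
  equilibrium. Hardness was shown in Section~\ref{sec:classes}.
\end{proof}

\begin{theorem}\label{thm:zero}
  For two-player zero-sum extensive form games of perfect recall, there
  is a polynomial time algorithm that finds a symbolic
  $\eps$-quasi-proper equilibrium.
\end{theorem}
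\begin{proof}
  In the previous proof no constant need be subtracted, and $A_1+A_2=0$.
  Then $w^\T Mw=0$ for all $w$, so the LCP at $\theta_0$ is the linear
  system $w\geq0$, $Mw+q(\theta_0)\geq0$, $q(\theta_0)^\T w=0$. Solve it
  by linear programming and make the solution symbolic as before.
\end{proof}

\section{Multi-Player Games}

We now allow any number of players. This section does not depend on the
previous one.

\begin{theorem}\label{thm:multi}
  The following problem is in $\FIXP_a$, and is $\FIXP_a$-complete for
  $n\geq3$. Given an $n$-player extensive form game $\Gamma$ of perfect
  recall and a rational $\gamma>0$, find a behavior strategy profile at
  $\ell_\infty$-distance less than $\gamma$ from a quasi-proper
  equilibrium of $\Gamma$.
\end{theorem}

The first step is to obtain $\eps$-quasi-proper equilibria as fixed
points. Let $P$ be the set of ordered pairs $(c,d)$ of distinct actions
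at a common information set.

\begin{definition}[The comparison map]
  For $0<\eps<1$, define the map $F_\eps(b,t)=(b',t')$ from
  $B\times[0,1]^P$ to itself by
  \begin{align*}
    t'_{cd}&=\max\bigl(0,\min(1,\ t_{cd}+v_b(c)-v_b(d))\bigr)
      &&\text{for }(c,d)\in P,\\
    b'(c)&=\frac{W_c}{\sum_{d\in C_h}W_d},\quad\text{where }
      W_c=\prod_{d\in C_h\setminus\{c\}}\max(\eps,t_{cd}),
      &&\text{for }c\in C_h .
  \end{align*}
\end{definition}

The denominators are positive. By~\eqref{eq:value}, a circuit computing
$F_\eps(b,t)$ from $b$, $t$, and $\eps$ can be constructed in polynomial
time.

\begin{proposition}\label{prop:map}
  If $(b,t)$ is a fixed point of $F_\eps$, then $b$ is an
  $\eps$-quasi-proper equilibrium. In particular, computing an
  $\eps$-quasi-proper equilibrium is in $\FIXP$.
\end{proposition}
\begin{proof}
  All $W_c$ are positive, so $b$ is fully mixed. Since $t'=t$, the
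  inequality $v_b(c)<v_b(d)$ forces $t_{cd}=0$ and $t_{dc}=1$.

  Let $c,c'\in C_h$ with $v_b(c)<v_b(c')$, and compare $W_c$ with
  $W_{c'}$ factor by factor. Any third action $d\in C_h$ satisfies
  $v_b(c)<v_b(d)$ or $v_b(d)<v_b(c')$. Thus $t_{cd}=0$ or $t_{c'd}=1$,
  and in both cases $t_{cd}\leq t_{c'd}$. The remaining factor of $W_c$
  is $\max(\eps,t_{cc'})=\eps$, and that of $W_{c'}$ is
  $\max(\eps,t_{c'c})=1$. Hence $W_c\leq\eps W_{c'}$, that is,
  $b(c)\leq\eps\,b(c')$. By Lemma~\ref{lem:value}(i) this is the required
  condition.
\end{proof}

The second step is to determine how small $\eps$ must be.

\begin{lemma}\label{lem:near}
  There is an integer polynomial $p$ with the following property. Let
  $\Gamma$ and a rational $\gamma>0$ have total encoding length $N$, and
  let $0<\eps\leq2^{-2^{p(N)}}$. Then every $\eps$-quasi-proper
  equilibrium of $\Gamma$ is at $\ell_\infty$-distance less than $\gamma$
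  from a quasi-proper equilibrium.
\end{lemma}
\begin{proof}
  Let $\Phi(\eps)$ denote the conclusion. It holds for all sufficiently
  small $\eps>0$. Otherwise there would be $\eps_k$-quasi-proper
  equilibria, with $\eps_k\to0$, at distance at least $\gamma$ from every
  quasi-proper equilibrium. But $B$ is compact, so a subsequence of them
  converges to a quasi-proper equilibrium.

  Next we write $\Phi$ as a formula. Let $Q(\eps,b,v)$ state that $b\in B$
  is fully mixed, that $v$ satisfies~\eqref{eq:value} for every player,
  and that $v(c)<v(d)$ implies $b(c)\leq\eps b(d)$ for all $(c,d)\in P$.
  Each $g_b(a)$ has at most one monomial per leaf, and a maximum is
  expressed by inequalities and a disjunction of equations. So $Q$ is
  quantifier-free and, after clearing denominators, has size polynomial
  in $N$. By Lemma~\ref{lem:value}(i), $\exists v\,Q(\eps,b,v)$ says that
  $b$ is $\eps$-quasi-proper. This property is preserved when $\eps$
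  increases. Hence $b^*$ is quasi-proper if and only if for every
  $\eta>0$ there is an $\eta$-quasi-proper equilibrium at distance less
  than $\eta$ from $b^*$. Thus $\Phi(\eps)$ is the formula
  \begin{multline*}
    \forall b,v\ \exists b^*\ \forall\eta\ \exists b',v':\quad
    \bigl(Q(\eps,b,v)\wedge\eta>0\bigr)\Longrightarrow\\
    \bigl(Q(\eta,b',v')\wedge\norm{b'-b^*}<\eta\wedge\norm{b-b^*}<\gamma\bigr) .
  \end{multline*}
  By Fact~\ref{fact:qe} and Lemma~\ref{lem:sign}, its truth value is
  constant on $(0,2^{-2^{p(N)}}]$ for a suitable polynomial $p$. Since it
  is true near $0$, it is true on the whole interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
  Apply Lemma~\ref{lem:near} to $\Gamma$ and $\gamma/2$. Construct a
  circuit that obtains $\eps=2^{-2^{p(N)}}$ from $1/2$ by $p(N)$
  squarings and then evaluates $F_\eps$. By Proposition~\ref{prop:map},
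  at every fixed point $(b,t)$ the profile $b$ is at distance less than
  $\gamma/2$ from a quasi-proper equilibrium. Given a rational point
  within $\gamma/4$ of a fixed point $(b,t)$, use linear programming to
  find a point of $B$ nearest to its first component. This profile is
  within $\gamma/2$ of $b$, and so it solves the problem. This proves
  membership in $\FIXP_a$. Hardness was shown in
  Section~\ref{sec:classes}.
\end{proof}

\end{document}
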